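# A short proof of the existence of nested (v,4,1)-designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buratti, Kreher and Stinson proved that a nested $(v,4,1)$-BIBD exists if and only if $v\equiv1,4\pmod{12}$ and $v\ge13$. We give a short proof. A single recursion, built from a solution of Kirkman's schoolgirl problem, handles both residue classes and every order above 124. The starting designs can be checked by hand.

## 1. Introduction

A *$(v,4,1)$-BIBD*, or *design of order $v$*, is a family of 4-subsets (*blocks*) of a set of $v\ge4$ points such that every pair of points lies in exactly one block. A *nesting* assigns to each block $B$ a point $\phi(B)\notin B$ so that every pair lies in at most two of the sets $B\cup\{\phi(B)\}$.

**Theorem 1** (Buratti, Kreher and Stinson [1]). *A nested $(v,4,1)$-BIBD exists if and only if $v\equiv1$ or $4\pmod{12}$ and $v\ge13$.*

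**Previous work.** The only complete proof I know is the one in [1]. It treats the two residue classes separately and uses:

- the existence tables for pairwise balanced designs with block sizes 5 and 9, for seven mutually orthogonal Latin squares, and for resolvable designs with block size 8;
- product and cyclotomic constructions;
- computer searches for the remaining orders.

It lists more than 500 base blocks, for orders up to 688.

There are also two partial results. Buratti, Merola, Nakić and Rubio-Montiel [2] settled the prime powers $v\equiv1\pmod{12}$, using Weil's bound and a computer search. Ming, Feng and Zhang [5] showed by hypergraph matching that every design of sufficiently large order has a nesting.

**What is new.** We prove a recursion (Proposition 3) that takes nested designs of orders $3m+1$ and $12j+1$ to one of order $15m+12j+1$. It replaces all the recursions of [1] and leaves no exceptions above 124.

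Its framework is Wilson's standard weighting construction, used for nestings by Stinson [7]. The new ingredient is a pair of nestings of 30 triples from a Kirkman schedule. Neither nesting alone lets us adjoin a new point to each day of the schedule, but the two can be interleaved so that this becomes possible.

The only result we quote is the following standard one (see [3, §III.3.6], and [9] for $m>90$).

> **(L)** If $m\ge5$ and $m\equiv0$ or $1\pmod4$, then there are four mutually orthogonal Latin squares of order $m$.

The remark in Section 4 shows that little of (L) is needed. We assume no result about nestings, nor even the existence of $(v,4,1)$-BIBDs. Small examples borrowed from earlier work are credited and verified below.

**Terminology.** Call $\phi(B)$ the *centre* of $B$, and call the pairs $\{\phi(B),x\}$ with $x\in B$ the *spokes* of $B$. Every pair already lies in one block, so $\phi$ is a nesting exactly when no pair occurs twice as a spoke.

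Call a graph *good* if its edges can be partitioned into copies of $K_4$ (blocks), and the blocks given centres, so that the spokes are distinct edges of the graph. For $v\ge4$, a nested design of order $v$ exists exactly when $K_v$ is good. The graph $K_1$ is trivially good, and **an edge-disjoint union of good graphs is good**.

## 2. Fifteen points

Let $\Gamma$ be the graph on $\mathbb Z_{15}$ in which $x$ and $y$ are adjacent when $x\not\equiv y\pmod5$. Its edges are the pairs with difference $\pm1,\pm2,\pm3,\pm4,\pm6$ or $\pm7$. Put
$$D=\{1,2,4,8\},\qquad P=\{1,3,9\},\qquad Q=\{2,13,14\}.$$
For $x\in\mathbb Z_{15}$ and $k\in\{0,1\}$, write
$$P_x=P+x,\qquad Q_x=Q+x,\qquad c_k(x)=5k-4x.$$
Each $c_k$ is a permutation of $\mathbb Z_{15}$.

**Lemma 2.**

*(a) $\Gamma$ is good, with blocks $D+x$ and centres $x$.*

*(b) The 30 triples $P_x,Q_x$ partition the edges of $\Gamma$. They can be divided into six "days", each of which is a partition of $\mathbb Z_{15}$.*

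*(c) Fix $k$, and for every $x$ give both $P_x$ and $Q_x$ the centre $c_k(x)$. Then the 90 spokes are distinct edges of $\Gamma$.*

*(d) Fix $k$ and a day $d$. The five points $c_k(x)$ for $P_x\in d$ and $c_{1-k}(y)$ for $Q_y\in d$ are distinct.*

*Proof.* (a) This example appears in [1]. The six pairs in $D$ have differences $\pm1,\pm2,\pm3,\pm4,\pm6,\pm7$, so the translates of $D$ partition the edges of $\Gamma$. The set $D$ contains no multiple of 5 and is disjoint from $-D$, so the spokes are distinct edges.

(b) The differences of $P$ are $\pm2,\pm6,\pm7$, and those of $Q$ are $\pm1,\pm3,\pm4$. This proves the first claim. Each of the following two lines is a partition of $\mathbb Z_{15}$:
$$P_0,P_1,P_4,P_5,Q_{13}:\quad\{1,3,9\},\{2,4,10\},\{5,7,13\},\{6,8,14\},\{0,11,12\},$$
$$P_{10},Q_1,Q_3,Q_8,Q_{10}:\quad\{4,11,13\},\{0,3,14\},\{1,2,5\},\{6,7,10\},\{8,9,12\}.$$
Translate the first by $0,2,8$ and the second by $0,1,4$. The six resulting days contain every $P_x$ and every $Q_x$ once.

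(c) The sets
$$P\cup Q=\{1,2,3,9,13,14\}\quad\text{and}\quad4(P\cup Q)=\{4,8,12,6,7,11\}$$
are disjoint. Since $4\cdot5=5$ in $\mathbb Z_{15}$, the set $E=(P\cup Q)+5k$ is disjoint from $4E$.

Consider a spoke from the centre $z=5k-4x$ to $w=x+p$, where $p\in P\cup Q$. Then
$$w+4z=p+5k\in E,\qquad z+4w=4(w+4z)\notin E.$$
The first relation gives $w-z\equiv p\not\equiv0\pmod5$, so the spoke is an edge. The two relations together show that the pair $\{z,w\}$ determines which of its ends is the centre. The centre determines $x$, and then $w$ determines the triple, because $P_x\cap Q_x=\emptyset$.

(d) Since $c_0$ and $c_1$ are injective, the only possible coincidence is $c_k(x)=c_{1-k}(y)$. This forces $y=x\pm5$. But $Q+5=\{3,4,7\}$ and $Q-5=\{8,9,12\}$ both meet $P$. So $P_x$ meets $Q_y$, and they cannot belong to the same day. ∎

## 3. The recursion

**Proposition 3.** *Suppose there are four mutually orthogonal Latin squares of order $m$, and let $j$ be an integer with $0\le2j\le m$. If $K_{3m+1}$ and $K_{12j+1}$ are good, then so is $K_{15m+12j+1}$.*

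*Proof.* Let the $m$-set $M$ index the rows, columns and symbols of the squares. Take the vertex set $X\cup W\cup\{\infty\}$, where
$$X=\mathbb Z_{15}\times M,\qquad W=\{1,\dots,j\}\times\{\text{the six days}\}\times\{0,1\}.$$
Split $X$ into five sets $X_0,\dots,X_4$ of size $3m$ according to the first coordinate modulo 5. The complete graphs on the sets $X_a\cup\{\infty\}$ and $W\cup\{\infty\}$ are good by hypothesis. The remaining edges form the complete multipartite graph $H$ with parts $X_0,\dots,X_4,W$. It suffices to show that $H$ is good.

For each of the $m^2$ cells $f$, let $f_0,\dots,f_4$ be its row, its column and its entries in the first three squares. Call its entry in the fourth square its *colour*. Any two of these six coordinates take each pair of values exactly once. Regard $f$ as the embedding
$$f:\mathbb Z_{15}\to X,\qquad f(x)=(x,\,f_{x\bmod5}).$$
Then:

1. The $m^2$ graphs $f(\Gamma)$ partition the edges of $H$ inside $X$.
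2. For each $x$, as $f$ runs through the $m$ cells of one colour, $f(x)$ runs once through $\{x\}\times M$.

Label $2j$ of the colours by the pairs $(h,k)$ with $1\le h\le j$ and $k\in\{0,1\}$. If the colour of $f$ is unlabelled, take the images under $f$ of the blocks and centres in Lemma 2(a). If $f$ has colour $(h,k)$, take the following blocks for every day $d$:
$$\begin{aligned}
&f(P_x)\cup\{(h,d,k)\}&&\text{with centre }f(c_k(x)),&&\text{for }P_x\in d,\\
&f(Q_y)\cup\{(h,d,1-k)\}&&\text{with centre }f(c_k(y)),&&\text{for }Q_y\in d.
\end{aligned}$$

*Edges inside $X$.* By Lemma 2(a)–(c), the blocks arising from $f$ cover inside $X$ exactly the edges of $f(\Gamma)$, once each. Their spokes inside $X$ are distinct edges of $f(\Gamma)$. By (1), every edge of $H$ inside $X$ lies in exactly one block and is a spoke at most once.

*Edges at a point $w=(h,d,k)$ of $W$.* The blocks through $w$ come from the triples $P_x\in d$ with cells of colour $(h,k)$, and from the triples $Q_y\in d$ with cells of colour $(h,1-k)$. By (2):

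- the $m$ blocks from $P_x$ cover each point of $P_x\times M$ once, and their centres run once through $\{c_k(x)\}\times M$;
- the $m$ blocks from $Q_y$ cover each point of $Q_y\times M$ once, and their centres run once through $\{c_{1-k}(y)\}\times M$.

Since $d$ partitions $\mathbb Z_{15}$, each edge from $w$ to $X$ lies in exactly one block. By Lemma 2(d), the blocks through $w$ have distinct centres in $X$. As $w$ is never a centre, the spokes at $w$ are distinct edges of $H$. ∎

## 4. Proof of Theorem 1

Counting the blocks through a point, and then all blocks, gives $3\mid v-1$ and $12\mid v(v-1)$. Hence $v\equiv1,4\pmod{12}$. For $v=4$ there is no point outside the block. This proves necessity.

For sufficiency we use induction on $v$. Write $v=12t+15e+1$ with $t\ge0$ and $e\in\{0,1\}$. Write $t=5n+j$ with $0\le j\le4$, and put $m=4n+e$. Then
$$v=15m+12j+1,\qquad m\equiv0\text{ or }1\pmod4,\qquad0\le j\le4.$$

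Suppose that $m\ge8$, or that $m=5$ and $j\le2$. Then $2j\le m$. The graph $K_{3m+1}$ is good by induction, and so is $K_{12j+1}$ (trivially if $j=0$). By (L) and Proposition 3, $K_v$ is good.

Otherwise $m\in\{0,1,4\}$, or $m=5$ and $j\in\{3,4\}$. These cases give the orders
$$13,25,37,49;\qquad16,28,40,52,64;\qquad61,73,85,97,109;\qquad112,124,$$
which are constructed in Section 5. ∎

**Remark.** MacNeish's elementary finite-field construction [4] gives four mutually orthogonal Latin squares whenever every maximal prime-power factor of $m$ is at least 5. Beyond this, (L) is needed only for $m=12,20,21,24$. To see this, allow all $j\le m/2$ and take $m$ from the two sequences

- $8,12,16,20,24$, followed by the larger multiples of 8 that are prime to 3;
- $9,13,17,21$, followed by the larger integers congruent to 1 or 5 modulo 12.

Consecutive terms $m<m'$ of either sequence satisfy $15(m'-m)\le12\lfloor m/2\rfloor+12$, so no order is skipped.

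## 5. The starting designs

We use the following observation, which is essentially the Banff difference family construction of [2]. Translations fix the point $\infty$.

**Lemma 4.** *Let $G$ be an abelian group. Consider a design on $G$ or $G\cup\{\infty\}$ whose blocks are the distinct translates of certain base blocks, at most one of which contains $\infty$. List the elements of $G$ in all the base blocks, together with their negatives. If this list has no repetition, the design has a nesting.*

*Proof.* For each block choose one expression $B+g$ with $B$ a base block, and give the block the centre $g$. The list cannot contain 0, so $g\notin B+g$. A spoke $\{g,g+b\}$ with $b\in B$ has differences $\pm b$. These determine $b$ and $B$, and hence the spoke determines $g$. A spoke $\{g,\infty\}$ also determines $g$ and $B$. ∎

### 5.1. Orders 13, 25, 37, 49, 61, 73, 97, 109

We use Wilson's cyclotomic method [8], as adapted in [2]. In $\mathbb F_v$ put $\chi(x)=x^{(v-1)/6}$. The table gives a set $B=\{b_1,b_2,b_3,b_4\}$, the values of $\chi$ on $B$, and its values on the differences
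$$b_2-b_1,\quad b_3-b_1,\quad b_4-b_1,\quad b_3-b_2,\quad b_4-b_2,\quad b_4-b_3.$$
Here $\theta^2=2$ in $\mathbb F_{25}$ and $i^2=-1$ in $\mathbb F_{49}$.

| $v$ | $B$ | $\chi$ on $B$ | $\chi$ on the differences |
|---|---|---|---|
| 13 | 1, 2, 4, 10 | 1, 4, 3, 9 | 1, 9, 3, 4, 12, 10 |
| 25 | 1, 3θ, 4+3θ, 4+4θ | 1, 4, 3+2θ, 2+2θ | 3+2θ, 2+2θ, 3+3θ, 1, 2+3θ, 4 |
| 37 | 1, 2, 4, 25 | 1, 27, 26, 10 | 1, 26, 11, 27, 36, 10 |
| 49 | 2i, 1+2i, 2+3i, 2+5i | 4, 5, 6, 1 | 1, 5, 6, 2, 3, 4 |
| 61 | 8, 9, 13, 19 | 60, 1, 13, 47 | 1, 13, 60, 47, 14, 48 |
| 73 | 2, 3, 7, 20 | 8, 1, 72, 65 | 1, 9, 8, 64, 72, 65 |
| 97 | 3, 4, 7, 33 | 61, 35, 36, 1 | 1, 35, 96, 61, 36, 62 |
| 109 | 5, 6, 8, 65 | 45, 64, 108, 46 | 1, 45, 63, 108, 46, 64 |

In each row the four values on $B$ are distinct, and so are the six values on the differences.

The kernel $C$ of $\chi$ in $\mathbb F_v^*$ has index 6 and contains $-1$. Write $C$ as a disjoint union $S\cup(-S)$, and take the base blocks $sB$ for $s\in S$. Their differences run once through each of the six cosets of $C$, so their translates form a design. Their elements and negatives run once through four distinct cosets of $C$, so Lemma 4 applies.

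### 5.2. Orders 28, 52, 112, 124

Here $v=3q+1$ with $q\in\{9,17,37,41\}$. We use Moore's design [6], in the form given in [1]. Choose $i\in\mathbb F_q$ with $i^2=-1$, and put $U=\{\pm1,\pm i\}$. Let $S$ be a set of coset representatives of $U$ in $\mathbb F_q^*$ that includes the values $s$ in the table below. With $G=\mathbb Z_3\times\mathbb F_q$, take
$$B_s=\{(1,s),(1,-s),(2,is),(2,-is)\}\quad(s\in S),\qquad B_\infty=\{\infty\}\cup(\mathbb Z_3\times\{0\}).$$

The differences of $B_s$ form the sets $\{0\}\times2sU$ and $\{1,2\}\times(1+i)sU$. As $s$ varies, they cover each element outside $\mathbb Z_3\times\{0\}$ once. The $q$ translates of $B_\infty$ cover the remaining pairs, so we have a design.

The sets $B_s\cup(-B_s)=\{1,2\}\times sU$ have eight elements each and are disjoint. So only $B_\infty$ obstructs Lemma 4. We replace $B_\infty$ by $B_\infty-(0,u)$. To make room, for one or two pairs $(s,c)$ we replace $B_s$ by $B_s-(2,c)$, which vacates the coset $sU$. The design is unchanged.

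Up to sign, the elements of $G$ in the moved blocks are
$$(1,c\pm s),\quad(1,\pm u),\qquad(0,c\pm is),\quad(0,u).$$
Lemma 4 therefore applies provided that:

- the elements $c\pm s$ and $\pm u$ are distinct, and each is 0 or lies in a vacated coset;
- the elements $c\pm is$ and $u$ are nonzero and distinct up to sign.

The table shows that both conditions hold.

| $q$ | $i$ | $(s,c)$ | $u$ | vacated elements | $c\pm s$ | $c\pm is$ |
|---|---|---|---|---|---|---|
| 9 | i | (1, 1) | i | ±1, ±i | −1, 0 | 1+i, 1−i |
| 17 | 4 | (1, 2), (3, 2) | 4 | ±1, ±4, ±3, ±5 | 3, 1, 5, −1 | 6, −2, −3, 7 |
| 37 | 6 | (1, 1), (2, −4) | 1 | ±1, ±6, ±2, ±12 | 2, 0, −2, −6 | 7, −5, 8, −16 |
| 41 | 9 | (1, 2), (3, −6) | 14 | ±1, ±9, ±3, ±14 | 3, 1, −3, −9 | 11, −7, −20, 8 |

### 5.3. Orders 40, 64, 85

Take the following base blocks in $\mathbb Z_v$. Those for 40 and 64 are from [1]. Those for 85 are translates of a difference family from [3], which was also nested in [2].

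| $v$ | base blocks |
|---|---|
| 40 | {1, 2, 10, 16}, {−15, −11, 6, 18}, {−4, 9, 12, 14}, {−13, −3, 7, 17}† |
| 64 | {20, 21, 23, 27}, {−31, −14, −9, 4}, {−30, −5, 6, 26}, {−28, −7, 2, 12}, {−16, −1, 11, 25}, {−19, −3, 13, 29}† |
| 85 | {1, 18, 33, 39}, {2, 15, 31, 38}, {3, 21, 30, 40}, {6, 17, 37, 41}, {8, 20, 34, 42}, {−14, −9, 16, 19}, {−13, −11, 28, 29} |

A block marked † is a coset of the subgroup of order 4. Its $v/4$ translates cover the pairs whose difference lies in that subgroup. Every other nonzero element of $\mathbb Z_v$ occurs exactly once as a difference in an unmarked block, so each row gives a design. In each row the absolute values of the entries are distinct and lie strictly between 0 and $v/2$, so Lemma 4 applies.

### 5.4. Order 16

By Lemma 2(a), the 15 blocks $D+x$ and the five blocks $\{\infty,x,x+5,x+10\}$ form a design on $\mathbb Z_{15}\cup\{\infty\}$. Assign centres as follows; this is the example of [1], relabelled.

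| centre | blocks | centre | blocks |
|---|---|---|---|
| ∞ | {1, 2, 4, 8}, {3, 11, 12, 14} | 7 | {∞, 4, 9, 14} |
| 0 | {∞, 2, 7, 12} | 8 | {1, 9, 10, 12} |
| 1 | {4, 5, 7, 11}, {0, 2, 6, 14} | 9 | {0, 4, 12, 13} |
| 2 | {5, 6, 8, 12} | 10 | {0, 1, 3, 7} |
| 3 | {6, 7, 9, 13} | 11 | {2, 3, 5, 9} |
| 4 | {2, 10, 11, 13} | 12 | {3, 4, 6, 10}, {1, 5, 13, 14} |
| 5 | {∞, 3, 8, 13} | 13 | {7, 8, 10, 14}, {∞, 1, 6, 11} |
| 6 | {∞, 0, 5, 10} | 14 | {0, 8, 9, 11} |

No block contains its centre, and blocks with the same centre are disjoint. Whenever $y$ lies in a block with centre $x$, the point $x$ lies in no block with centre $y$. Hence the spokes are distinct.

This supplies all the starting designs and completes the proof of Theorem 1.
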